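\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\h}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Almost complete intersection LSS and parity binomial edge ideals]{Almost complete intersection Lov\'asz-Saks-Schrijver ideals and parity binomial edge ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_G$ be the Lov\'asz-Saks-Schrijver ideal and $\I_G$ the parity binomial edge ideal of a finite simple graph $G$. A theorem of Kumar lists the graphs for which these ideals are complete intersections or almost complete intersections, and asserts that their Rees algebras are then Cohen-Macaulay. We give a short proof that works over every field. The classification follows from a recursion for the height under vertex deletion, with no primary decomposition. The assertion on Rees algebras follows from the inequality $\pd(S/\I_G)\le |E(G)|$, which we prove for all graphs by an elementary induction.
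\end{abstract}
\keywords{LSS ideal, parity binomial edge ideal, almost complete intersection, depth, Rees algebra}
\maketitle

\section{Introduction}

Throughout, $\K$ is a field, $G$ is a simple graph with vertex set $V=\{1,\ldots,n\}$ and $m$ edges, and $S=\K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. We are concerned with three ideals of $S$.
\begin{itemize}
\item \textbf{The Lov\'asz-Saks-Schrijver (LSS) ideal}
\[L_G=(x_ix_j+y_iy_j:\{i,j\}\in E(G))\]
comes from orthogonal representations of graphs \cite{LSS}. Herzog, Macchia, Saeedi Madani and Welker studied it in \cite{HMSW}.
\item \textbf{The parity binomial edge ideal}
\[\I_G=(x_ix_j-y_iy_j:\{i,j\}\in E(G))\]
is due to Kahle, Sarmiento and Windisch \cite{KSW}.
\item \textbf{The permanental edge ideal}
\[\Pi_G=(x_iy_j+x_jy_i:\{i,j\}\in E(G))\]
of \cite{HMSW} differs from $\I_G$ by a change of coordinates when $\operatorname{char}\K\ne2$.
\end{itemize}

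Conca and Welker \cite[Theorem 1.4]{CW} determined when $L_G$ is a complete intersection. Kumar \cite{Kum} did the same for $\I_G$, classified the graphs for which the two ideals are almost complete intersections, and studied their blowup algebras. Later, Amalore Nambi, N.~Kumar and Venugopal \cite{NKV} treated LSS ideals of higher-dimensional representations for special classes of graphs. Dey, Jayanthan and Sane \cite{DJS} found the cactus and chordal graphs for which $\I_G$ is unmixed or Cohen-Macaulay.

In this article we reprove the main result of \cite{Kum}. It consists of the two classifications (Theorems \ref{ci} and \ref{aci}) and the Cohen-Macaulayness of the Rees algebra and the associated graded ring (Theorem \ref{rees}). Several cases in \cite{Kum} assume $\operatorname{char}\K\neq 2$; we do not need this assumption.

The classification in \cite{Kum} rests on the primary decompositions and radicality theorems of \cite{HMSW,KSW} and on the analogous classification for binomial edge ideals \cite{JKS}. It then treats five classes of graphs separately, using explicit syzygies in two of them. We use none of this. At a zero of $\I_G$, either the vector $(x_v,y_v)$ vanishes for some vertex $v$, and we are looking at a zero of $\I_{G\setminus v}$, or one direction in each connected component determines all the others. This gives a recursion for the height (Lemma \ref{recursion}), from which both lists can be read off. The local condition in the definition of an almost complete intersection turns out to hold for every graph (Lemma \ref{generic}).

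A general theorem of Herrmann, Ribbe and Zarzuela reduces the assertion on Rees algebras to a bound on the depth of $S/\I_G$. We make this reduction, as Kumar does. He then obtains the bound family by family, through colon ideals and binomial edge ideals of block graphs, closed graphs and quasi-cycles. Instead, we prove that
\[\pd(S/\I_G)\le m\quad\text{for every graph }G\]
(Theorem \ref{depth}). The proof uses one short exact sequence and the Cohen-Macaulayness of the ring of $2\times n$ matrices of rank at most one. It also covers two odd cycles joined by an edge, a case that does not appear in \cite[Section 4]{Kum}.

Some ingredients have precedents. The dimension count in Lemma \ref{strata} is a set-theoretic form of the height formula \cite[Proposition 4.1]{HMSW}; see \cite{Liw} for a geometric study of varieties of orthogonal representations. A local computation related to Lemma \ref{generic} is made for binomial edge ideals in \cite[Theorem 1.5]{NS}. In Lemma \ref{start} we interchange variables as in \cite[Corollary 6.2]{BMS} and regard binomials as moves on monomials as in \cite{KSW}. Our exact sequence plays the role that Ohtani's decomposition \cite[Lemma 4.8]{Oh} plays in \cite{Kum}. Finally, for $\operatorname{char}\K\ne2$ there is a much heavier route to the bound $\pd(S/\I_G)\le m$, through the Gr\"obner basis of $\Pi_G$ in \cite{HMSW} and the theory of cohomologically full rings \cite{CV,DDM}. None of these results is assumed below.

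Section 2 fixes notation and describes the zero set of $\I_G$. Section 3 contains the two classifications, and Section 4 deals with depth and Rees algebras.

\section{Preliminaries}

We write $G[W]$ for the subgraph induced on $W\subset V$, and $G\setminus v$ and $G\setminus e$ for the graphs obtained by deleting a vertex or an edge. A single vertex counts as a path and as a tree. To \emph{attach} a path at a vertex is to identify that vertex with one end of a new path of length at least one. We call a graph \emph{basic} if each of its connected components is a path or an odd cycle. Subgraphs of basic graphs are basic.

Let $b(G)$ be the number of bipartite components of $G$, and put
\[\varepsilon(G)=m-n+b(G).\]
Every component makes a non-negative contribution to $\varepsilon(G)$. Paths and odd cycles contribute $0$, and even cycles contribute $1$. Hence $G$ is basic if and only if all degrees are at most $2$ and $\varepsilon(G)=0$. Deleting an edge raises $b$ by at most one, and deleting an isolated vertex does not change $\varepsilon$. Therefore $\varepsilon(G\setminus v)\le\varepsilon(G)$.

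Let $\mu(I)$ denote the minimal number of generators of an ideal $I$ which is homogeneous or lies in a local ring. Then $I$ is a \emph{complete intersection} if $\mu(I)=\h(I)$. As in \cite{Kum}, $I$ is an \emph{almost complete intersection} if $\mu(I)=\h(I)+1$ and $I_\p$ is a complete intersection for each minimal prime $\p$ of $I$. We write $\R(I)=\bigoplus_{k\ge0}I^k$ and $\gr_S(I)=\bigoplus_{k\geq0}I^k/I^{k+1}$. Depth is taken at the homogeneous maximal ideal, and a ring is \emph{almost Cohen-Macaulay} if its depth is one less than its dimension.

Set $g_{ij}=x_ix_j-y_iy_j$. These quadrics are linearly independent, so $\mu(\I_G)=m$. We put
\[R_G=S/\I_G,\qquad \delta(G)=m-\h(\I_G)=m-2n+\dim R_G.\]
For any other graph, these objects are formed in the polynomial ring on its own vertices. The graph with no vertices has $R_G=\K$ and $\delta(G)=0$, and it starts all our inductions on $n$. The number $\delta(G)$ is additive over components, and it is non-negative by Krull's height theorem.

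\begin{remark}\label{field}
Let $\bar S=S\otimes_\K\overline{\K}$. Passing from a homogeneous ideal $I$ to $I\bar S$ preserves $\mu(I)$, $\h(I)$ and $\depth S/I$, and does not affect whether $\R(I)$ and $\gr_S(I)$ are Cohen-Macaulay. Since $S\subset\bar S$ is faithfully flat and integral, the minimal primes of $I\bar S$ are the primes $\mathfrak P$ lying over minimal primes $\p$ of $I$, and they satisfy $\h\mathfrak P=\h\p$ and $\mu(I\bar S_{\mathfrak P})=\mu(I_\p)$. So all our statements may be checked over $\overline\K$. There the substitution $y_i\mapsto\sqrt{-1}\,y_i$ carries $\I_G$ to $L_G$.

\emph{In all proofs we therefore assume that $\K$ is algebraically closed, and we consider only $\I_G$.} If $\operatorname{char}\K\ne2$, the substitution $(x_i,y_i)\mapsto(x_i+y_i,x_i-y_i)$ carries $\I_G$ to $\Pi_G$, so the results hold for $\Pi_G$ too.
\end{remark}

\subsection{The zero set of $\I_G$}
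Let $X\subset(\K^2)^n$ be the zero set of $\I_G$. We write its points as $p=(p_1,\ldots,p_n)$. For $W\subset V$, let $X_W$ be the locally closed set of those $p\in X$ with $\{i:p_i\ne0\}=W$.

\begin{lemma}\label{strata}
The set $X_W$ is non-empty and has pure dimension $|W|+b(G[W])$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the involution $[x:y]\mapsto[y:x]$ of $\mathbb P^1$. Its fixed points are $[1:\pm1]$. Since $g_{ij}$ is the determinant with rows $(x_j,y_j)$ and $(y_i,x_i)$, it vanishes on non-zero vectors $p_i,p_j$ exactly when $[p_j]=\sigma[p_i]$. Thus, in each component of $G[W]$, the direction of one vector determines the directions of all the others. This direction is arbitrary if the component is bipartite, and it is any fixed point of $\sigma$ otherwise. Hence $X_W$ is a $(\K^*)^{|W|}$-bundle over finitely many disjoint copies of $(\mathbb P^1)^{b(G[W])}$.
\end{proof}

\section{(Almost) Complete Intersection Ideals}

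Both classifications come from the following recursion.

\begin{lemma}\label{recursion}
The number $\delta(G)$ is the largest of the numbers
\[\varepsilon(G)\qquad\text{and}\qquad\delta(G\setminus v)+\deg_G(v)-2\quad(v\in V).\]
\end{lemma}
\begin{proof}
The set $X$ is the union of $X_V$ and the sets $X\cap\{p_v=0\}$. The first has dimension $n+b(G)$. The set $X\cap\{p_v=0\}$ is the zero set of $\I_{G\setminus v}$, so it has dimension $2(n-1)-(m-\deg_G(v))+\delta(G\setminus v)$. Take the maximum and add $m-2n$.
\end{proof}

\begin{theorem}\label{ci}
Let $I$ be $L_G$ or $\I_G$. Then $I$ is a complete intersection if and only if $G$ is basic.
\end{theorem}
\begin{proof}
If $\delta(G)=0$, then Lemma \ref{recursion} shows that $\varepsilon(G)=0$ and that all degrees are at most $2$. So $G$ is basic. Conversely, if $G$ is basic, then $\delta(G\setminus v)=0$ for all $v$ by induction on $n$, and Lemma \ref{recursion} gives $\delta(G)=0$.
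\end{proof}

We turn to almost complete intersections, and first dispose of the condition at the minimal primes.

\begin{lemma}\label{generic}
For every graph $G$ and every minimal prime $\p$ of $\I_G$, the ideal $\I_GS_\p$ is a complete intersection. Hence $\I_G$ is an almost complete intersection if and only if $\delta(G)=1$.
\end{lemma}
\begin{proof}
Let $Z$ be the irreducible component of $X$ defined by $\p$, and let $W$ be the set of vertices $i$ for which $x_i\notin\p$ or $y_i\notin\p$. Then $Z\cap X_W$ is open and dense in $Z$. Choose a point $p$ in it that lies on no other irreducible component of $X$.

Let $v\notin W$. We claim that the vectors $p_u$ at the neighbours $u$ of $v$ span $\K^2$. Otherwise the equations $g_{uv}=0$, which are linear in $p_v$, have a non-zero solution $q$. Replacing $p_v=0$ by the multiples of $q$ then gives a line in $X$ through $p$. This line must lie in $Z$, which is impossible because $x_v,y_v\in\p$. By the claim, $v$ has neighbours $u,w$ with $x_uy_w-x_wy_u\notin\p$. Cramer's rule gives $x_v,y_v\in(g_{uv},g_{wv})S_\p$. Consequently
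\[\I_GS_\p=(x_v,y_v:v\notin W)S_\p+\I_{G[W]}S_\p.\]

Let $H$ be a component of $G[W]$, and choose a spanning tree of $H$ with root $r$. Work in $S_\p$ modulo the binomials of this tree. Each vector $(x_i,y_i)$ with $i\in V(H)$ has a unit entry, and two such vectors with determinant zero are unit multiples of each other. So $(x_i,y_i)$ is a unit multiple of $(x_r,y_r)$ or of $(y_r,x_r)$, according as the distance from $r$ to $i$ in the tree is even or odd. The binomial of an edge of $H$ therefore becomes $0$ if its ends have different parities, and a unit multiple of $x_r^2-y_r^2$ otherwise. Thus $\I_HS_\p$ is generated by $|V(H)|-1$ elements if $H$ is bipartite, and by $|V(H)|$ elements in any case. Altogether,
\[\mu(\I_GS_\p)\le2(n-|W|)+|W|-b(G[W])=2n-\dim X_W\le2n-\dim Z=\h\p.\]
Krull's height theorem gives the reverse inequality.
\end{proof}

\begin{proposition}\label{criterion}
We have $\delta(G)\le1$ if and only if $\varepsilon(G)\le1$, all degrees are at most $3$, and $G\setminus v$ is basic for each vertex $v$ of degree $3$.
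\end{proposition}
\begin{proof}
The conditions are necessary by Lemma \ref{recursion} and Theorem \ref{ci}. Suppose that they hold. They pass to every $G\setminus v$, so $\delta(G\setminus v)\le1$ by induction on $n$. Moreover $\delta(G\setminus v)=0$ when $\deg_G(v)=3$. Hence each number in Lemma \ref{recursion} is at most $1$.
\end{proof}

It remains to list the graphs that satisfy this criterion.

\begin{theorem}\label{aci}
Let $I$ be $L_G$ or $\I_G$. Then $I$ is an almost complete intersection if and only if exactly one component of $G$ is not basic, and this component is one of the following:
\begin{enumerate}
\item[(a)] a basic graph with one edge added;
\item[(b)] a non-bipartite graph consisting of an even cycle and a chord;
\item[(c)] a triangle with a path attached at each of its vertices;
\item[(d)] an even cycle with a path attached at a vertex $w$, and with a chord joining the two neighbours of $w$ on the cycle.
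\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{generic}, Theorem \ref{ci} and the additivity of $\delta$, we may assume that $G$ is connected and not basic. We must show that $\delta(G)\le1$ exactly for the types (a)--(d).

In type (a), $\I_G$ contains a complete intersection of height $m-1$, so $\delta(G)\le1$. In types (b), (c) and (d), $\varepsilon(G)$ equals $1$, $0$ and $1$ respectively. Deleting a vertex of degree $3$ leaves a disjoint union of paths, except that deleting $w$ in (d) leaves a path and an odd cycle. So Proposition \ref{criterion} applies.

Conversely, assume the conditions of Proposition \ref{criterion}, and let $U$ be the set of vertices of degree $3$. For $v\in U$, the graph $G\setminus v$ has no vertex of degree $3$. Hence $U$ is a clique. If $|U|\ge4$, then $G=K_4$, which is excluded because $\varepsilon(K_4)=2$.

If $|U|\le1$, then $G$ is an even cycle, or three paths attached at one vertex, or a cycle with one path attached. Deleting a suitable edge leaves a disjoint union of paths, so $G$ has type (a).

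If $U=\{u,v\}$, delete the edge $\{u,v\}$. All degrees are now at most $2$. If the resulting graph is basic, then $G$ has type (a). Otherwise one of its components is an even cycle. This cycle passes through $u$ and $v$, because $G\setminus u$ and $G\setminus v$ are basic. So $G$ is an even cycle with a chord. Since $1+b(G)=\varepsilon(G)\le1$, it has type (b).

If $U=\{u,v,w\}$, delete the three edges of this triangle. Each remaining component is a path with at least one end in $U$. If there are three components, then $G$ has type (c). Otherwise, after renaming, one path joins $u$ to $v$ and the other is attached at $w$. The first path and the edge $\{u,v\}$ form a cycle in the basic graph $G\setminus w$. So that path has even length, and $G$ has type (d).
\end{proof}

\begin{remark}
This is the list of \cite[Theorems 3.7--3.11 and Corollary 3.12]{Kum}. In type (a), the new edge joins two paths, or two vertices of one path, or a path and an odd cycle, or two odd cycles, or two vertices of one odd cycle. These are the graphs of Theorems 3.7, 3.8(1)--(2), 3.9 and 3.10 there. Type (c) is Theorem 3.8(3), and types (b) and (d) make up Theorem 3.11.
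\end{remark}

\section{Cohen-Macaulayness of the Rees Algebra}

We use the following part of a theorem of Herrmann, Ribbe and Zarzuela.

\begin{theorem}[{\cite[Corollary 1.8]{HRZ}}]\label{hrz}
Let $A$ be a Cohen-Macaulay local (or graded) ring, and let $I$ be a (homogeneous) almost complete intersection ideal of positive height. If $\depth A/I\ge\dim A/I-1$, then $\gr_A(I)$ and $\R(I)$ are Cohen-Macaulay.
\end{theorem}

When $\delta(G)=1$, the required inequality reads $\depth R_G\ge2n-m$. We shall prove it for all graphs.

Grade $S$ by $\mathbb N^V$, giving $x_i$ and $y_i$ the $i$-th unit vector $e_i$ as degree. For a graded quotient ring $A$ of $S$ and $C\subset V$, consider the ideal
\[A^C=\bigoplus_{a\,:\,a_i>0\text{ for all }i\in C}A_a\]
of $A$. Thus $A^\emptyset=A$. Let $v\notin C$ and $A'=A/(x_v,y_v)$. Separating the degrees with $a_v>0$ from those with $a_v=0$ gives an exact sequence
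\[0\longrightarrow A^{C\cup\{v\}}\longrightarrow A^C\longrightarrow (A')^C\longrightarrow0.\]
By the depth lemma \cite[Proposition 1.2.9]{BH},
\begin{align}
\depth A^C&\ge\min\{\depth A^{C\cup\{v\}},\ \depth(A')^C\},\label{remove}\\
\depth A^{C\cup\{v\}}&\ge\min\{\depth A^C,\ \depth(A')^C+1\}.\label{add}
\end{align}
For $A=R_G$ we have $A'=R_{G\setminus v}$. So an induction on $n$ lets us move vertices into and out of $C$. We start from a large set, for which the module hardly depends on the graph.

\begin{lemma}\label{start}
Let $\emptyset\ne B\subset V$ be such that $G[W]$ is connected whenever $B\subset W\subset V$.
\begin{enumerate}
\item If $G$ is bipartite, then $\depth R_G^B\ge n$. If moreover $B\ne V$, then $\depth R_G^B\ge n+1$.
\item If $G[B]$ is not bipartite, then $\depth R_G^B\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a spanning tree of $G[B]$, and extend it to a spanning tree $H$ of $G$ by joining each remaining vertex to a neighbour in $B$. Colour $H$ properly with two colours, and interchange the names $x_i$ and $y_i$ at all vertices of one colour. Up to sign, the generator of an edge $\{i,j\}$ is now $x_iy_j-x_jy_i$ if its ends have different colours, and $x_ix_j-y_iy_j$ otherwise.

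Fix a degree $a$ whose support $W$ contains $B$. A monomial of degree $a$ is a product of $|a|=\sum a_i$ variables, of which $a_i$ have index $i$. Call the number of $y$'s among them its \emph{weight}. The binomial of an edge $\{i,j\}$ of $H$ lets us exchange the letters ($x$ or $y$) of a factor with index $i$ and a factor with index $j$. Since $H[W]$ is connected, these exchanges and those between factors of equal index generate all permutations of the letters. Hence
\begin{equation}\label{weight}
\text{monomials of degree $a$ with the same weight are equal in $R_G$.}
\end{equation}

(1) Let $D_V=S/(x_iy_j-x_jy_i:i,j\in V)$. As $G$ is bipartite, every edge has ends of different colours, so $D_V$ is a quotient of $R_G$. The ideal defining $D_V$ is spanned by differences of monomials of the same degree and weight. So \eqref{weight} gives $R_G^B\cong D_V^B$.

We show, for all finite sets $C\subset V$, that $\depth D_V^C\ge|V|+1$ if $C\ne V$ and $\depth D_V^V\ge|V|$. For $C=\emptyset$ this holds because $D_\emptyset=\K$, while for $V\neq\emptyset$ the determinantal ring $D_V$ is Cohen-Macaulay of dimension $|V|+1$ \cite[Theorem 7.3.1]{BH}. Since $D_V/(x_v,y_v)=D_{V\setminus\{v\}}$, the general case follows from \eqref{add} by induction on $|C|$.

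(2) Some edge of $G[B]$ has ends of the same colour. Its binomial identifies a monomial of degree $a$ and weight $k$ with one of weight $k+2$, for each $0\le k\le|a|-2$. On the other hand, $\I_G$ is spanned by differences of monomials whose weights have the same parity. So $(R_G)_a$ has a basis of two elements: the class of the monomials of even weight and the class of those of odd weight. Multiplication by $x_i$ sends this basis to the corresponding basis of $(R_G)_{a+e_i}$. Therefore $R_G^B$ is free of rank two over $\K[x_1,\ldots,x_n]$, and $x_1,\ldots,x_n$ is a regular sequence on it.
\end{proof}

Let $t(G,C)$ be the number of components of $G$ that are trees and have all their vertices in $C$.

\begin{theorem}\label{depth}
For every graph $G$ and every $C\subset V$,
\[\depth R_G^C\ge2n-m-t(G,C).\]
In particular, for $I=L_G$ and $I=\I_G$ we have $\depth S/I\ge2n-m$, that is, $\pd(S/I)\le m$.
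\end{theorem}
\begin{proof}
We use induction on $n$. The module $R_G^C$ is the tensor product over $\K$ of the corresponding modules for the components of $G$. So both sides of the inequality are additive over components, and we may assume that $G$ is connected. Put $d=2n-m$. For every $C\subset V$ and $v\notin C$, the induction hypothesis gives
\begin{equation}\label{ih}
\depth R_{G\setminus v}^C\ge d+\deg_G(v)-2-t(G\setminus v,C).
\end{equation}

\emph{Step 1: the empty set.} If $G$ is a path or an odd cycle, then $\depth R_G=d$ by Theorem \ref{ci}. If $G$ is an even cycle, let $B$ consist of all vertices but one. In all other cases, let $B$ be the set of vertices of degree at least $2$; it contains every cycle of $G$. Lemma \ref{start} applies to $B$. If $G$ is a tree, then $d=n+1$ and $B\ne V$, and otherwise $d\le n$. In either case $\depth R_G^B\ge d$.

We now remove the vertices of $B$ one at a time. By \eqref{remove} and \eqref{ih}, the depth stays at least $d$ provided that
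\[t:=t(G\setminus v,C)\le\deg_G(v)-2\qquad\text{whenever }v\in B\text{ and }C\subset B\setminus\{v\}.\]
Consider a tree counted by $t$, with $k$ vertices. It has $k-1$ edges, while the degrees of its vertices in $G$ add up to at least $2k$. So it is joined to $v$ by at least two edges, and hence $2t\le\deg_G(v)$. As $\deg_G(v)\ge2$, the desired inequality can fail only if $\deg_G(v)=2$ and $t=1$. In that case $G$ consists of $v$ and this one tree, so $m=n$ and $B=V$. Then all degrees equal $2$, and $G$ is a cycle with $B=V$, contrary to our choices. Thus $\depth R_G\ge d$.

\emph{Step 2: adding a vertex.} Suppose that the inequality holds for $C$, and let $v\notin C$. Then $t(G,C)=0$, so $\depth R_G^C\ge d$. Every component of $G\setminus v$ is joined to $v$. Hence $t(G\setminus v,C)\le\deg_G(v)$, with equality only if $G$ is a tree and $C\cup\{v\}=V$. In other words,
\[t(G\setminus v,C)\le\deg_G(v)-1+t(G,C\cup\{v\}).\]
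Now \eqref{add} and \eqref{ih} give $\depth R_G^{C\cup\{v\}}\ge d-t(G,C\cup\{v\})$, which completes the induction.

The last assertion is the case $C=\emptyset$, combined with the Auslander-Buchsbaum formula.
\end{proof}

\begin{theorem}\label{rees}
Let $I$ be $L_G$ or $\I_G$. If $I$ is an almost complete intersection, then $\R(I)$ and $\gr_S(I)$ are Cohen-Macaulay.
\end{theorem}
\begin{proof}
The ideal $I$ is non-zero, so its height $m-1$ is positive. By Theorem \ref{depth}, $\depth S/I\ge2n-m=\dim S/I-1$. Apply Theorem \ref{hrz}.
\end{proof}

This completes the proof of the main result. For two families, \cite[Theorems 4.5 and 4.13]{Kum} also decide whether $S/I$ itself is Cohen-Macaulay or almost Cohen-Macaulay. The same tools give these refinements, again over every field. The \emph{kite} is the graph of type (d) with five vertices.

\begin{corollary}
Let $G$ be connected, and let $I$ be $L_G$ or $\I_G$.
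\begin{enumerate}
\item Suppose that $G$ has exactly one cycle, and that this cycle is odd. Then $S/I$ is almost Cohen-Macaulay if and only if $I$ is an almost complete intersection.
\item Suppose that $G$ is an odd cycle with a chord, or has type \textup{(b)} or \textup{(d)}. Then $S/I$ is Cohen-Macaulay if $G$ has an induced $4$-cycle or an induced kite, and almost Cohen-Macaulay otherwise.
\end{enumerate}
\end{corollary}
\begin{proof}
Recall that $\depth R_G$ is at most the dimension of any irreducible component of $X$.

(1) Here $m=n$, and the open subset $X_V$ of $X$ has dimension $n$. So $\depth R_G=n$ by Theorem \ref{depth}, whereas $\dim R_G=n+\delta(G)$. Now use Lemma \ref{generic}.

(2) Here $m=n+1$, $\dim R_G=n$ and $\depth R_G\ge n-1$. The chord $\{u,v\}$ divides the cycle into two paths $P$ and $Q$. We name them so that $Q$ is a shortest one of even length and, in type (d), passes through $w$. Let $\ell$ be the length of $P$. Then $G$ has an induced $4$-cycle exactly when $\ell=3$, and an induced kite exactly when $\ell=2$ and $G$ has type (d).

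In these two cases $G$ has a $4$-cycle $u,z,i,j$ in which $u$ and $z$ have degree $3$: take $z=v$ in the first case and $z=w$ in the second. Let $e=\{i,j\}$. By \eqref{weight}, applied to the path $j,u,z,i$, we have $(x_u,y_u)(x_z,y_z)g_{ij}\subset\I_{G\setminus e}$. Hence $R_G^{\{u,z\}}=R_{G\setminus e}^{\{u,z\}}$. By Theorem \ref{depth}, this module has depth at least $n$, and so do $R_{G\setminus z}^{\{u\}}$ and $R_{G\setminus u}$. Two applications of \eqref{remove} give $\depth R_G\ge n$.

Otherwise either $\ell\ge4$ or $G$ is $K_4$ minus an edge. In the first case let $T$ consist of the first and third interior vertices of $P$, and in the second let it consist of the two vertices of degree $2$. Put $W=V\setminus T$. Then $b(G[W])=1$, so $X_W$ has pure dimension $n-1$. At a general point of $X_W$, the two neighbours of each $k\in T$ carry linearly independent vectors. This forces $p_k=0$ at all nearby points of $X$. So $X_W$ contains a non-empty open subset of $X$, and $\depth R_G\le n-1$.
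\end{proof}

\end{document}
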